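\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem*{conj}{Conjecture}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\free}[1]{\langle #1 \rangle}
\newcommand{\mb}{\mathbb}
\newcommand{\ov}{\overline}
\newcommand{\tl}{\triangleleft}
\newcommand{\ep}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Sym}{Sym}

\title{Hayashi's conjecture on connected quandles}
\author{Claude}
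\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Hayashi conjectured that every cycle length of a translation of a finite connected quandle divides the largest one.
    We disprove this, even for latin quandles, and we prove that it becomes true modulo the Fitting subgroup of the inner
    automorphism group. In particular, the conjecture holds for all finite simple quandles. This case uses the
    description of simple quandles through the subgroup generated by differences of their elements.
    We also measure the failure of the conjecture. If all cycles have length at most $\ell$, then the largest possible order
    of a translation is $\exp(\Theta(\sqrt{\ell}))$. For latin quandles the order is at most $\ell^{3/2}$, and this exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Among the set-theoretic solutions of the Yang--Baxter equation, whose study was proposed by Drinfeld \cite{Dri}, those of the form
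$r(x,y)=(y,x\tl y)$ play a special role. They produce invariants of knots, they govern Nichols algebras over groups \cite{AG},
and every non-degenerate solution has a derived solution of this form. A \emph{quandle} is a non-empty set $X$ with an operation
$\tl$ such that $x\tl x=x$ for all $x\in X$ and each \emph{translation} \[\sigma_y\colon X\to X\colon x\mapsto x\tl y\]
is an automorphism of $(X,\tl)$. The translations generate the \emph{inner automorphism group} $\Inn(X)$. The quandle is
\emph{connected} if this group is transitive, that is, if the corresponding solution is indecomposable. It is \emph{latin} if
all maps $y\mapsto x\tl y$ are bijective as well, and \emph{simple} if $|X|>1$ and each of its epimorphisms is bijective or constant.
Latin quandles are connected.

The translations of a finite connected quandle are conjugate. Their common cycle type is the \emph{profile} of the quandle,
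introduced by Lopes and Roseman \cite{LR}. In 2013 Hayashi \cite{Hay} proposed the following restriction on profiles.

\begin{conj}[Hayashi]
    In a finite connected quandle, the length of every cycle of a translation divides the length of its longest cycle.
\end{conj}

Equivalently, each translation has a \emph{regular cycle}, i.e., a cycle whose length equals the order of the translation.
The conjecture holds for the connected quandles of size at most $47$, which were listed in \cite{Ven,HSV}. Profiles with few cycles
were treated by Watanabe \cite{Wat} and by Lages and Lopes \cite{LL}, who reached five cycles. Rehman \cite{Reh} found obstructions
to profiles, and Kayacan \cite{Kay} proved several cases, among them that of a primitive inner automorphism group.
Filipi \cite{Fil} restated the conjecture in terms of generating conjugacy classes and verified it for nilpotent, dihedral,
symmetric and alternating groups. To our knowledge it has remained open in general, and also for simple quandles.

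The work of Colazzo, Jespers, Kubat and Van Antwerpen \cite{CJKV} extends Joyce's description of simple
quandles \cite{Joy}. They place a finite simple irretractable solution $X$ inside a skew left brace $B$ and consider the ideal $V$
generated by the differences of elements of $X$. This ideal is the smallest non-zero one, it acts transitively on $X$, and
$B/V$ is cyclic. For quandles, $B$ is a group and its ideals are the normal subgroups. We proceed in three steps.
\begin{itemize}
    \item For a simple quandle this picture turns the conjecture into a question about one automorphism of a characteristically simple
    group, which we answer in Section~\ref{secS}.
    \item An induction along minimal normal subgroups then gives a theorem on all finite quandles, see Section~\ref{secF}.
    \item We allow a power of a translation to fall into an abelian
    normal subgroup. This produces counterexamples, see Sections~\ref{secC} and~\ref{secE}.
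\end{itemize}
The outcome is the following result, in which $F(G)$ denotes the Fitting subgroup of a finite group $G$.

\begin{theorem}\label{main}
    \phantom{}
    \begin{enumerate}
        \item Let $X$ be a finite connected quandle, $G=\Inn(X)$, and $\sigma$ a translation of order $n$. Then $\sigma$ has a cycle
        whose length is a multiple of the order of $\sigma F(G)$ in $G/F(G)$. In particular, Hayashi's conjecture holds for $X$ if
        $X$ is simple, or $F(G)=1$, or $\gcd(n,|X|)=1$.
        \item Hayashi's conjecture is false. There exist
        \begin{itemize}
            \item a connected quandle of size $360$ with cycle lengths $1$, $2$, $12$, $20$ and $30$,
            \item a latin quandle of size $10395$ with cycle lengths $1$, $2$, $210$, $330$, $462$ and $770$.
        \end{itemize}
        Moreover, the integers that occur as the order of a translation in a counterexample have natural density one.
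    \end{enumerate}
\end{theorem}

The conjecture predicts that the order of a translation never exceeds the length of its longest cycle.
Our second theorem gives the true relation between these two numbers.

\begin{theorem}\label{growth}
    Let $f(\ell)$ be the largest order of a translation of a finite connected quandle in which all cycles of translations have
    length at most $\ell$, and let $f_{\mathrm{lat}}(\ell)$ be the same maximum taken over latin quandles.
    \begin{enumerate}
        \item As $\ell\to\infty$, we have $(1/\sqrt2+o(1))\sqrt{\ell}\le\log f(\ell)\le(1+o(1))\sqrt{\ell}$.
        \item We have $f_{\mathrm{lat}}(\ell)\le\ell^{3/2}$ for all $\ell$, and $\limsup_{\ell\to\infty}\log f_{\mathrm{lat}}(\ell)/\log\ell=3/2$.
    \end{enumerate}
\end{theorem}

Behind Theorem~\ref{main}(1) lies a statement on arbitrary finite groups: every $x\in G$ has a conjugate $y$ such that all powers
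of $x$ that commute with $y$ belong to $F(G)$. For a cyclic subgroup and its conjugates, this strengthens the theorem of Zenkov
\cite{Zen} on intersections of abelian subgroups. Its proof depends on the classification of finite simple groups, through a theorem
of Guest and Spiga \cite{GS}. The other results do not.

Regular orbits of automorphisms on the elements of a group go back to Horo\v{s}evski\u{\i} \cite{Hor}. The device of covering a set
by the fixed points of powers of different prime orders is familiar from that subject and from \cite{GPS}.
Our latin examples are assembled from the Galkin quandles studied in \cite{CEHSY}.

\section{Preliminaries}

All groups and quandles are finite. If $g$ is an automorphism of a quandle $X$, then
\begin{equation}\label{conj}
    g\sigma_yg^{-1}=\sigma_{g(y)}
\end{equation}
for all $y\in X$, and the fixed points of $g$ are closed under $\tl$. When a translation $\sigma$ is fixed, we write $\len(y)$
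for the length of its cycle through $y$. The largest normal $p$-subgroup of a group $G$ is denoted by $O_p(G)$, so that
$F(G)=\prod_pO_p(G)$. An orbit of a cyclic group is \emph{regular} if its points have trivial stabiliser.

A conjugacy class $X$ of a group $B$ is a quandle under $x\tl y=y^{-1}xy$. Following \cite{CJKV}, but in multiplicative notation,
we attach to it the \emph{difference subgroup} \[V=\free{yz^{-1}:y,z\in X}.\]

\begin{lem}\label{diff}
    Let $x\in X$. The subgroup $V$ is normal in $B$ and $\free{X}=V\free{x}$. The quandle $X$ is connected if and only if $V$ acts
    transitively on $X$, that is, if and only if $B=VC_B(x)$.
    \begin{proof}
        Conjugation permutes the generators of $V$, and $X\subseteq Vx$. This gives the first assertion. As $x$ centralises itself,
        the orbits of $x$ under $\free{X}$ and under $V$ coincide.
    \end{proof}
\end{lem}

The next lemma is known, cf.\ \cite{Reh,Kay}. We include the short argument.

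\begin{lem}\label{pair}
    A connected quandle $X$ is not the union of two proper subquandles. Consequently, if a translation $\sigma$ has order $n$
    and $P,Q$ are powers of distinct primes dividing $n$, then some cycle of $\sigma$ has length divisible by $PQ$.
    In particular, $\sigma$ has a regular cycle if $n$ has at most two prime divisors.
    \begin{proof}
        Suppose $X=Y\cup Z$ with subquandles $Y$ and $Z\ne X$. Let $W\subseteq Y$ be the subquandle generated by $X\setminus Z$.
        For $z\in Z$, the translation $\sigma_z$ preserves $X\setminus Z$, and hence $W$. For $z\notin Z$ it preserves $W$ because
        $z\in W$. Thus $W=X$ and $Y=X$.

        Let $p$ and $q$ be the primes underlying $P$ and $Q$. The fixed points of $\sigma^{n/p}$ and of $\sigma^{n/q}$ form two proper
        subquandles. For $y$ outside both, $\len(y)$ is divisible by the full $p$-part and the full $q$-part of $n$.
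    \end{proof}
\end{lem}

We need three published results. The first is due to Joyce \cite{Joy}, and it is the case of a trivial skew left brace in
\cite[Theorem 1]{CJKV}.

\begin{thm}\label{joyce}
    If $X$ is a simple quandle with $|X|\ge3$, then $\Inn(X)$ has a smallest non-trivial normal subgroup. This subgroup is generated
    by the elements $\sigma_y\sigma_z^{-1}$, and it acts transitively on $X$.
\end{thm}

\begin{thm}[Guest and Spiga \cite{GS}]\label{GS}
    If a finite primitive permutation group $G$ contains an element with no regular cycle, then there are $m\ge5$ and $r\ge1$ such that
    $\Alt(m)^r\trianglelefteq G\le\Sym(m)\wr\Sym(r)$. Here the wreath product is in product action, and $\Sym(m)$ acts on the
    subsets of some fixed size.
\end{thm}

\begin{lem}[Thompson, see {\cite[Theorem 4.31]{Isa}}]\label{PxQ}
    Let $P\times Q$ act by automorphisms on a $p$-group $R$, where $P$ is a $p$-group and $p\nmid|Q|$.
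    If $Q$ acts trivially on $C_R(P)$, then $Q$ acts trivially on $R$.
\end{lem}

\section{Simple quandles versus automorphisms of groups}\label{secS}

Let $V$ be a direct product of non-abelian simple groups, identified with its group of inner automorphisms, and let $\alpha\in\Aut(V)$.
For $u\in V$ we have \[u\alpha u^{-1}=v\alpha,\quad\text{where}\quad v=u\,\alpha(u)^{-1}.\]
A power $\alpha^j$ commutes with $v\alpha$ if and only if $\alpha^j(v)=v$. We shall find $u$ for which this forces $\alpha^j=1$.
We begin with the groups left aside by Theorem~\ref{GS}. Related statements for symmetric and alternating groups appear in \cite{Kay,Fil}.

\begin{lem}\label{alt}
    Let $m\ge5$ and $\alpha\in\Sym(m)$. There exists $g\in\Alt(m)$ such that no non-trivial power of $\alpha$ commutes with
    $\beta=g\alpha g^{-1}$.
    \begin{proof}
        Assume $\alpha\ne1$ and let $X$ be its conjugacy class in $G=\Alt(m)\free{\alpha}$. The difference subgroup of $X$ is a
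        non-trivial normal subgroup, so it contains $\Alt(m)$. Hence $X$ is connected and generates $G$. As $Z(G)=1$, the translation
        $\sigma_\alpha$ has the same order as $\alpha$. By Lemma~\ref{pair}, we may therefore assume that this order has at least
        three prime divisors.

        Let $C_1,\dotsc,C_t$ be the orbits of $\alpha$ of size greater than one, with $C_1$ of maximal size $\ell$. Then $\ell\ge5$,
        and $\ell\ge30$ if $t=1$. Put $s=3$ if $t=1$, put $s=2$ if $t$ is even, and put $s=1$ otherwise. Thus $2s<\ell$, and $s+t-1$
        is odd and at least $3$. Choose $a_i\in C_i$ and consider the even cycle
        \[g=(a_1,\alpha(a_1),\dotsc,\alpha^{s-1}(a_1),a_2,\dotsc,a_t).\]
        The non-trivial orbits of $\beta$ are the sets $g(C_i)$. Each $g(C_i)$ meets $C_i$, and it contains $a_{i+1}$ if $i<t$.
        So $\free{\alpha,\beta}$ is transitive on $C_1\cup\dotsb\cup C_t$.

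        Let $S$ be the support of $g$. The support of $\beta\alpha^{-1}=g\cdot\alpha g^{-1}\alpha^{-1}$ lies in $S\cup\alpha(S)$,
        and it contains $a_1\in S\setminus\alpha(S)$. Its intersection $\Delta$ with $C_1$ therefore satisfies
        \[a_1\in\Delta\subseteq\{\alpha^j(a_1):0\le j\le s\}.\]
        Suppose that $z\in\free{\alpha}$ commutes with $\beta$. Then $z$ preserves $\Delta$. The $\free{z}$-orbit of $a_1$ is its
        orbit under $\free{\alpha^d}$ for some divisor $d$ of $\ell$. If $d<\ell$, this orbit contains $\alpha^{\ell-d}(a_1)$,
        which is outside $\Delta$ because $\ell-d\ge\ell/2>s$. Hence $z$ fixes $a_1$. The fixed points of $z$ form a set invariant
        under $\free{\alpha,\beta}$, and thus $z=1$.
    \end{proof}
\end{lem}

\begin{prop}\label{semisimple}
    Let $V$ be a direct product of non-abelian simple groups and $\alpha\in\Aut(V)$. There exists $u\in V$ such that
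    $v=u\,\alpha(u)^{-1}$ lies in a regular orbit of $\free{\alpha}$. Equivalently, no non-trivial power of $\alpha$
    commutes with $u\alpha u^{-1}$.
    \begin{proof}
        Write $V$ as a direct product of subgroups $V_i$, one for each orbit of $\free{\alpha}$ on the simple factors. If each $v_i\in V_i$
        lies in a regular orbit of the restriction of $\alpha$, then $(v_i)_i$ lies in a regular orbit of $\free{\alpha}$.
        So we may assume that $V=T^k$, with $T$ simple, and
        \[\alpha(s_1,\dotsc,s_k)=(\theta(s_k),s_1,\dotsc,s_{k-1})\] for some $\theta\in\Aut(T)$.

        Case $k=1$. Assume $\alpha\ne1$ and put $G=T\free{\alpha}\le\Aut(T)$. As $C_G(T)=1$, there is a maximal subgroup $M$ of $G$
        containing $C_G(\alpha)$. Since $\alpha\in M$, the group $T$ is not contained in $M$. Every non-trivial normal subgroup of $G$
        contains $T$, so $G$ acts faithfully and primitively on $G/M$. If $\alpha$ has a regular cycle on $G/M$, then it passes through
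        a coset $uM$ with $u\in T$, and \[\free{\alpha}\cap C_G(u\alpha u^{-1})\le\free{\alpha}\cap uMu^{-1}=1.\]
        Otherwise Theorem~\ref{GS} applies, with $r=1$ because the socle of $G$ is simple. Then $\Alt(m)\le G\le\Sym(m)$,
        and Lemma~\ref{alt} provides $u$.

        Case $k\ge2$. If $\theta\ne1$, the previous case gives $s\in T$ in a regular orbit of $\free{\theta}$, and necessarily $s\ne1$.
        If $\theta=1$, choose any $s\in T$ with $s^2\ne1$. Take $u=(s,1,\dotsc,1)$, so that $v=(s,s^{-1},1,\dotsc,1)$, and suppose that
        $\alpha^j(v)=v$. If $k\ge3$, comparing the positions of the non-trivial entries gives $k\mid j$. If $k=2$ and $j=2i+1$, then
        $\theta^{i+1}(s)=s^{-1}=\theta^i(s)$. This yields $\theta=1$ and $s^2=1$, a contradiction. Hence $k\mid j$ in all cases.
        Now $\theta^{j/k}(s)=s$, so $\theta^{j/k}=1$ and $\alpha^j=1$.
    \end{proof}
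\end{prop}

\begin{rem}
    The proposition also applies to the irretractable simple solutions with $B^{(3)}=0$ classified in \cite[Section 5]{CJKV}.
    In the additive notation of that paper, $X=\{u-Au+x:u\in V\}$, and $\sigma_x^{-1}$ sends $v+x$ to $Av+x$. If $V$ is non-abelian,
    Proposition~\ref{semisimple} shows that $\sigma_x$ has a regular cycle. If $V$ is abelian, it is a line over a field containing $A$,
    and every cycle other than $\{x\}$ is regular. Thus the derived quandles of all these solutions satisfy Hayashi's conjecture.
\end{rem}

\section{Cycles modulo the Fitting subgroup}\label{secF}

We now pass to arbitrary groups. The induction will replace a group by a centraliser, and the following standard consequence
of Thompson's lemma controls the effect on the Fitting subgroup.

\begin{lem}\label{local}
    Let $H$ be a group, $Z$ an abelian subgroup of $F(H)$, and $q$ a prime not dividing $|Z|$. Then $O_q(C_H(Z))\le O_q(H)$.
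    \begin{proof}
        First assume that $Z$ is a $p$-group, and put $R=O_p(H)$ and $Q=O_q(C_H(Z))$. The group $C_R(Z)$ is a normal $p$-subgroup
        of $C_H(Z)$, so it is centralised by $Q$. By Lemma~\ref{PxQ}, applied to $Z\times Q$, we get $Q\le C_H(R)$. As $Z\le R$, we also have
        $C_H(R)\le C_H(Z)$. So $Q$ is normal in the normal subgroup $C_H(R)$ of $H$, and $Q\le O_q(H)$.

        In general, write $Z=P\times Z'$ with $P$ a non-trivial Sylow subgroup, and put $H'=C_H(P)$. Then $Z'\le F(H)\cap H'\le F(H')$.
        Induction on $|Z|$ gives $O_q(C_H(Z))=O_q(C_{H'}(Z'))\le O_q(H')\le O_q(H)$.
    \end{proof}
\end{lem}

\begin{thm}\label{fitting}
    Every element $x$ of a finite group $G$ has a conjugate $y$ such that $\free{x}\cap C_G(y)\le F(G)$.
    \begin{proof}
        We argue by induction on $|G|$. If $F(G)=1$, then the socle $V$ of $G$ is a direct product of non-abelian simple groups and
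        $C_G(V)=1$. So $G$ embeds in $\Aut(V)$, and Proposition~\ref{semisimple} gives the result.

        Assume $F(G)\ne1$. Let $\pi$ be the set of primes $p$ for which the Sylow $p$-subgroup of $\free{x}$ is not contained in $F(G)$.
        For $p\in\pi$, let $Z_p$ be the smallest $p$-subgroup of $\free{x}$ not contained in $F(G)$. A subgroup of $\free{x}$ lies in
        $F(G)$ precisely when it contains no $Z_p$. So we need a conjugate of $x$ that centralises no $Z_p$.

        Choose a minimal normal subgroup $N\le F(G)$ of $G$. It is an elementary abelian $r$-group for some prime $r$.
        Use bars for images in $G/N$ and put
        \[S=\{p\in\pi:\ov{Z_p}\le O_p(\ov G)\}\quad\text{and}\quad Z=\prod_{p\in S}Z_p.\]
        The preimage of $O_r(\ov G)$ is $O_r(G)$, so $r\notin S$. Moreover, if $p\in S$, then $Z_p$ does not centralise $N$.
        Indeed, let $E$ be the preimage of $O_p(\ov G)$. The group $C_E(N)$ is normal in $G$, and it is nilpotent because it is a
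        central extension of a $p$-group. Hence $C_E(N)\le F(G)$, whereas $Z_p\le E$ and $Z_p\not\le F(G)$.

        We first deal with the primes outside $S$. Put $L=C_{\ov G}(\ov Z)$, a group containing $\ov x$. Since $|Z|$ and $|N|$ are coprime,
        $L$ is the image of $C_G(Z)$, see \cite[Corollary 3.28]{Isa}. For $q\in\pi\setminus S$, Lemma~\ref{local} gives
        $\ov{Z_q}\not\le O_q(L)$, and thus $\ov{Z_q}\not\le F(L)$. As $|L|<|G|$, the induction hypothesis yields $c\in C_G(Z)$ such that the
        image of $y_0=cxc^{-1}$ centralises no $\ov{Z_q}$ with $q\in\pi\setminus S$. Note that $Z\le\free{y_0}$.

        Next we deal with the primes in $S$. By Maschke's theorem, $N$ is a direct product of irreducible $Z$-modules. As $Z$ is abelian,
        each $Z_p$ acts on each of them either trivially or without non-trivial fixed points. Let $v\in N$ have a non-trivial component
        in every factor. Then no $Z_p$ with $p\in S$ centralises $v$. Put $y=vy_0v^{-1}$.

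        Since $\ov y=\ov{y_0}$, the element $y$ centralises no $Z_q$ with $q\in\pi\setminus S$. Suppose it centralises $Z_p$ for some $p\in S$.
        Then so does $vZ_pv^{-1}\le\free{y}$. But $Z_p$ and $vZ_pv^{-1}$ are Sylow $p$-subgroups of $NZ_p$, so they must coincide.
        Hence $[v,Z_p]\le N\cap Z_p=1$, contrary to the choice of $v$.
    \end{proof}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
    Write $\sigma=\sigma_x$. By Theorem~\ref{fitting} and \eqref{conj}, there is $y\in X$ with $\free{\sigma}\cap C_G(\sigma_y)\le F(G)$.
    The permutation $\sigma^{\len(y)}$ fixes $y$, so it commutes with $\sigma_y$ by \eqref{conj}. Hence $\sigma^{\len(y)}\in F(G)$,
    which is the first assertion.

    It remains to check that $\free{\sigma}\cap F(G)=1$ in the listed cases. This is obvious if $F(G)=1$. The orbits of $O_p(G)$ on $X$
    all have the same size, so $O_p(G)=1$ whenever $p\nmid|X|$. This settles the case $\gcd(n,|X|)=1$. Finally, let $X$ be simple,
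    with $|X|\ge3$ and $F(G)\ne1$. By Theorem~\ref{joyce}, the centre of $F(G)$ is transitive on $X$. So a non-trivial element of $F(G)$
    has no fixed points, whereas $\sigma$ fixes $x$.
\end{proof}

\section{Quandles without regular cycles}\label{secC}

By Theorem~\ref{main}(1), in any counterexample some non-trivial power of a translation lies in the Fitting subgroup.
We give two constructions in which this happens.

\subsection{The general case}

Let $A$ be an additive abelian group, $k\ge2$ and $N\ge k+2$. Put $\tau=(1,2,\dotsc,k)$ and $K=\Alt(N)\free{\tau}$, and form the wreath
product $B=A^N\rtimes K$. For $c\in A^N$, let $X$ be the conjugacy class of $x=c\tau$ in $B$. The element $d=x^k$ belongs to $A^N$,
and its entries are \[d_i=c_1+\dotsb+c_k\text{ for }i\le k\quad\text{and}\quad d_i=kc_i\text{ for }i>k.\]
For $I\subseteq\{1,\dotsc,N\}$, let $m_I$ be the least common multiple of the orders of the elements $d_i-d_j$ with $i,j\in I$.
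Write $m$ for this number when $I=\{1,\dotsc,N\}$.

\begin{prop}\label{wreath}
    The quandle $X$ is connected and $\sigma_x$ has order $km$. If $y\in X$ projects to a $k$-cycle with support $I$, then the cycle
    of $\sigma_x^k$ through $y$ has length $m_I$. In particular, $\len(y)$ divides $km_I$.
    \begin{proof}
        Let $V$ be the difference subgroup of $X$, and let $A_0\le A^N$ consist of the vectors with sum zero. The commutators of $x$
        with vectors supported in the first coordinate lie in $V$. Since $V$ is normal and $K$ is doubly transitive, we get $A_0\le V$.
        Further, $B/A_0\cong A\times K$, where the first component is the sum of the entries. As $N\ge k+2$, all $k$-cycles are conjugate
        in $K$. So the image of $X$ consists of all pairs $(\sum_ic_i,\rho)$ with $\rho$ a $k$-cycle. The quotients of two $k$-cycles
        are even and include all $3$-cycles. Hence $V=A_0\rtimes\Alt(N)$.

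        The group $B/V\cong A\times K/\Alt(N)$ is generated by the images of $x$ and of the vectors supported in the last coordinate.
        All of these centralise $x$. So $B=VC_B(x)$, and $X$ is connected by Lemma~\ref{diff}.

        The map $\sigma_x^k$ is conjugation by $d$. A multiple $jd$ commutes with $y$ if and only if it is constant on $I$, that is,
        if and only if $m_I\mid j$. This gives the cycle lengths of $\sigma_x^k$. Every $k$-subset $I$ occurs, so $\sigma_x^k$ has order $m$.
        Finally, $\sigma_x$ induces conjugation by $\tau$ on the set of $k$-cycles. These generate $K$, and $Z(K)=1$, so the induced
        permutation has order $k$. Thus $k$ divides the order of $\sigma_x$, which is therefore $km$.
    \end{proof}
\end{prop}

\begin{cor}\label{family}
    Let $k\ge2$, and let $m_1,\dotsc,m_s>1$ be pairwise coprime, with $s>k$. There is a connected quandle whose translations have order
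    $km_1\dotsm m_s$, and in which every cycle length divides $k$ times a product of $k$ of the $m_i$.
    This quandle is a counterexample to Hayashi's conjecture.
    \begin{proof}
        Put $M=m_1\dotsm m_s$, $A=\mb{Z}_{kM}$, $N=k+s$ and $c=(0,\dotsc,0,M/m_1,\dotsc,M/m_s)$. Then $d_i=0$ for $i\le k$, and $d_{k+i}$
        has order $m_i$. So $m=M$, and $m_I$ divides the product of the $m_i$ with $k+i\in I$. Now apply Proposition~\ref{wreath}.
    \end{proof}
\end{cor}

\begin{proof}[Proof of Theorem~\ref{growth}(1)]
    Apply Corollary~\ref{family} with $k=2$, taking for the $m_i$ all primes up to $\sqrt{\ell/2}$. Every cycle has length at most $\ell$,
    and the prime number theorem gives the lower bound.

    Conversely, suppose that all cycles of a translation of order $n$ have length at most $\ell$. Write $n=P_1\dotsm P_s$, where
    $P_1>\dotsb>P_s$ are powers of distinct primes. Then $P_1\le\ell$, and $P_1P_i\le\ell$ for $i\ge2$ by Lemma~\ref{pair}.
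    So $P_i\le\sqrt\ell$ for $i\ge2$, and $n\le\ell\cdot\lcm(1,\dotsc,\lfloor\sqrt\ell\rfloor)$. The upper bound again follows from the
    prime number theorem.
\end{proof}

\subsection{The latin case}

Define $\mu,\ep\colon\mb{F}_3\to\mb{Z}$ by $\mu(0)=2$, $\mu(\pm1)=-1$, $\ep(0)=0$ and $\ep(\pm1)=\pm1$. For all $\alpha,\beta\in\mb{F}_3$
they satisfy
\begin{equation}\label{trig}
    \mu(\alpha+\beta)+\mu(\alpha-\beta)=\mu(\alpha)\mu(\beta)\quad\text{and}\quad\ep(\alpha+\beta)-\ep(\alpha-\beta)=\mu(\alpha)\ep(\beta).
\end{equation}
Let $\varphi_1,\dotsc,\varphi_s$ be linear forms on $U=\mb{F}_3^e$, and let $m_1,\dotsc,m_s$ be odd positive integers.
On $X=U\times\mb{Z}_{m_1}\times\dotsb\times\mb{Z}_{m_s}$ define
\begin{equation}\label{galkin}
    (u,a)\tl(v,b)=(-u-v,a'),\quad\text{where}\quad a'_i=-a_i+\mu(\varphi_i(u-v))\,b_i+\ep(\varphi_i(u-v)).
\end{equation}
For $e=s=1$ and $\varphi_1\ne0$ this is a Galkin quandle \cite{CEHSY}.

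\begin{prop}\label{latin}
    The set $X$ is a latin quandle. For the translation $\sigma=\sigma_{(0,0)}$ we have $\len(0,a)\le2$, and
    \[\len(u,a)=2\lcm\{m_i:\varphi_i(u)\ne0\}\quad\text{if }u\ne0.\]
    \begin{proof}
        The operation is idempotent. It is bijective in each argument because the values of $\mu$ are units modulo every $m_i$.
        To check self-distributivity, take $x=(u,a)$, $y=(v,b)$ and $z=(w,c)$. Both $(x\tl y)\tl z$ and $(x\tl z)\tl(y\tl z)$
        have first component $u+v-w$. Put $\alpha=\varphi_i(u-v)$ and $\beta=\varphi_i(v-w)$, so that $\varphi_i(u-w)=\alpha+\beta$ and
        $\varphi_i(u+v+w)=\alpha-\beta$. The components of the two elements in $\mb{Z}_{m_i}$ are
        \begin{align*}
            &a_i-\mu(\alpha)b_i-\ep(\alpha)+\mu(\alpha-\beta)c_i-\ep(\alpha-\beta),\\
            &a_i-\mu(\alpha+\beta)c_i-\ep(\alpha+\beta)+\mu(\alpha)\bigl(-b_i+\mu(\beta)c_i+\ep(\beta)\bigr)-\ep(\alpha),
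        \end{align*}
        and these are equal by \eqref{trig}.

        The map $\sigma$ sends $u$ to $-u$, while $\sigma^2$ fixes $u$ and adds $-2\ep(\varphi_i(u))$ to $a_i$.
        The stated cycle lengths follow.
    \end{proof}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{growth}(2)]
    We first recall why a proper subquandle $Y$ of a latin quandle $X$ satisfies $|Y|\le|X|/3$. For $y\in Y$, the bijection
    $z\mapsto y\tl z$ maps $Y$ onto $Y$. Hence $Y'=\sigma_z(Y)$ is a subquandle disjoint from $Y$ whenever $z\notin Y$.
    For the same reason, if $y\in Y$, then $\sigma_y(Y')$ is disjoint from $Y'$. It is also disjoint from $\sigma_y(Y)=Y$.
    So $X$ contains three disjoint sets of size $|Y|$.

    Let $\sigma$ be a translation of order $n$, and let $p^j>1$ be a prime power dividing $n$. The elements $y$ with $p^j\nmid\len(y)$
    are the fixed points of $\sigma^h$, where $h$ is obtained from $n$ by replacing its $p$-part with $p^{j-1}$. As $h<n$, they form
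    a proper subquandle. Summing over all such prime powers gives
    \[\frac1{|X|}\sum_{y\in X}\log\len(y)=\sum_{p^j\mid n}\frac{|\{y\in X:p^j\mid\len(y)\}|}{|X|}\log p\ge\frac23\log n.\]
    So some cycle has length at least $n^{2/3}$, and $f_{\mathrm{lat}}(\ell)\le\ell^{3/2}$.

    For the optimality, fix $e\ge2$. In Proposition~\ref{latin}, take $s=(3^e-1)/2$ pairwise non-proportional non-zero forms, and take
    for the $m_i$ distinct primes in $[M,2M]$, with $M$ large. At each $u\ne0$ exactly $3^{e-1}$ of the forms do not vanish. Hence
    $n\ge M^s$, while all cycles have length at most $2(2M)^{3^{e-1}}$. Letting $M\to\infty$ shows that the upper limit is at least
    $s/3^{e-1}$, and this tends to $3/2$ as $e\to\infty$.
\end{proof}

\section{Examples}\label{secE}

The three examples of this section prove Theorem~\ref{main}(2).

\begin{ex}\label{ex360}
    In Proposition~\ref{wreath} take $A=\mb{Z}_{30}$, $k=2$, $N=4$ and $c=(1,0,3,2)$. The class $X$ consists of the elements
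    $b\rho\in\mb{Z}_{30}\wr\Sym(4)$ such that $\rho=(i,j)$ is a transposition, $b_i+b_j=1$, and the other two entries of $b$ are $3$ and $2$
    in either order. So $|X|=6\cdot30\cdot2=360$. Here $d=(1,1,6,4)$, and the differences $d_3-d_1=5$, $d_4-d_1=3$ and $d_3-d_4=2$
    have orders $6$, $10$ and $15$. Thus $\sigma_x$ has order $60$. Its cycles are as follows.
    \begin{itemize}
        \item The elements over $(1,3)$ and those over $(2,3)$ are interchanged by $\sigma_x$, so they form cycles of length $12$.
        \item Likewise, the elements over $(1,4)$ and $(2,4)$ form cycles of length $20$.
        \item Over $(3,4)$, the map $\sigma_x$ interchanges the distinct entries $b_1$ and $b_2$, so the cycles have length $30$.
        \item Over $(1,2)$, it replaces $b_1$ with $2-b_1$. This gives four fixed points and $28$ cycles of length $2$.
    \end{itemize}
    The profile is $1^4\,2^{28}\,12^{10}\,20^6\,30^2$, and neither $12$ nor $20$ divides $30$. The order $60$ has three prime divisors,
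    which is the least number allowed by Lemma~\ref{pair}.
\end{ex}

\begin{ex}
    In \eqref{galkin} take $U=\mb{F}_3^2$, the four forms $u_1$, $u_2$, $u_1+u_2$ and $u_1-u_2$, and the moduli $3$, $5$, $7$ and $11$.
    This gives a latin quandle of size $9\cdot1155=10395$. Exactly one form vanishes at each $u\ne0$. By Proposition~\ref{latin},
    the cycle lengths are $1$, $2$ and the four numbers $2310/m_i$, namely $770$, $462$, $330$ and $210$.
    The largest is not divisible by any of the other three.
\end{ex}

\begin{ex}
    Suppose that $n$ has a prime divisor $p$ such that $n/p$ has more than $p$ distinct prime divisors. Apply Corollary~\ref{family}
    with $k=p$ and with the maximal prime power divisors of $n/p$ as the $m_i$. This gives a counterexample whose translations have
    order $n$. Such integers have density one. Indeed, for fixed $P$ almost all integers have more than $P+1$ prime divisors, and
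    the density of the integers with no prime divisor up to $P$ tends to zero as $P\to\infty$.
\end{ex}

We do not know whether Example~\ref{ex360} is a counterexample of least size, nor whether $\log f(\ell)/\sqrt\ell$ converges.

\end{document}
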